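\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,parskip}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mk}[1]{M_{#1}^{(k,d)}(n)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The Exact Order of Movement in Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

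\begin{document}
\maketitle

\begin{abstract}
In the movement model of sorting, $n$ keys sit on a $d$-dimensional grid, read heads travel among them along routes
planned in $r$ rounds, and an algorithm pays only for the distance traveled. Wang found the exponent of this cost and
conjectured that the polylogarithmic gap between the two bounds can be closed. We prove the conjecture, uniformly in the
number of rounds and the number of heads. With $k$ heads, where $k$ may be as large as $n^{\Omega(1/d^2)}$, the optimal
expected movement is $\Theta\bigl(n(n/k)^{\delta}\bigr)$, where $\delta=(1-q)/(1-q^r)$, $q=1-1/(2d)$, and the constants
depend on $d$ alone. Hence $\log\log n/\log(1/q)\pm O(1)$ rounds are necessary and sufficient to come within a constant
factor of the fully adaptive cost. An algorithm that moves less than a small constant times our bound sorts a random
input with probability at most $\exp(-n^{\Omega(1)})$.
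\end{abstract}

\section{Introduction}

A machine that reads its input through moving heads cannot compare two keys until its heads have reached them. This
travel can cost far more than the comparisons, and it is the source of the lower bound for sorting on off-line one-tape
Turing machines~\cite{DMS91}. Wang~\cite{Wang26} recently isolated it in a model that also has the rounds of Valiant's
parallel comparison model~\cite{Valiant75}. One key is stored at each of the $n=m^d$ positions of $[m]^d$. There are
$k\ge2$ heads, and two keys are compared whenever heads stand on both. An algorithm chooses the route of the heads for a
whole round at once, and it learns the results when the round is over. The least expected total distance with which $r$
rounds sort every input is denoted by $\Mk{r}$.

Put $D=2d$ and $q=1-1/D$, and let
\[
  \delta_r=\frac{1-q}{1-q^r}=\frac{D^{r-1}}{D^r-(D-1)^r},\qquad \delta_\infty=\frac1D.
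\]
For fixed $d$, $r$, and $k$, Wang proved that $\Mk{r}$ lies between $\Omega(n^{1+\delta_r}/\log n)$ and
$O(n^{1+\delta_r}\log^2n)$, and removed both logarithmic factors when $d=1$, $r\le2$, or $r=\infty$. That they can always
be removed is Conjecture~8.1 of~\cite{Wang26}. The constants in these bounds depend on $r$ and $k$. So the bounds also
leave open how many rounds are needed to reach the fully adaptive cost, and how much is saved by adding heads.

\paragraph{Problem.}
Determine $\Mk{r}$ as a function of $n$, $r$, and $k$, up to a factor that depends only on the dimension.

\subsection{Our Results}

We solve this problem for every number of rounds and for polynomially many heads.

\begin{theorem}[Exact Order]\label{thm:main}
Fix $d\ge1$ and let $\eta=1/(250d^2)$. For every $n=m^d$ with $m\ge2$, every $r\in\{1,2,\dots\}\cup\{\infty\}$, and every
$2\le k\le2n^{\eta}$,
\[
  \Mk{r}=\Theta_d\Bigl(n\,(n/k)^{\delta_r}\Bigr).
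\]
The hidden constants do not depend on $r$ or $k$. An explicit randomized algorithm, whose output is always correct,
attains the upper bound.
\end{theorem}

The case $k=2$ with $r$ fixed is Wang's conjecture. Since $r$ may grow with $n$, the theorem also locates, up to an
additive constant, the point at which more rounds stop helping.

\begin{corollary}\label{cor:rounds}
Fix $d$, and let $r=r(n)$ and $k=k(n)$ be as in Theorem~\ref{thm:main}. Then $\Mk{r}=O\bigl(\Mk{\infty}\bigr)$ if and
only if $r\ge\log\log n/\log(1/q)-O(1)$.
\end{corollary}

Three further results accompany the theorem. The lower bound does not require correctness: below it, the probability of
sorting a random input is at most $2^{-n^\eta}$ (Theorem~\ref{thm:lb}). The exponent $\eta$ has the right order in $d$,
because for $d\ge3$ the formula fails at $k=\lceil n^{1/d^2}\rceil$ (Proposition~\ref{prop:many}). Finally, both bounds
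hold on every graph whose balls of radius $\rho$ have $\Theta(\rho^d)$ vertices, for any real $d\ge1$
(Theorem~\ref{thm:graphs}). Table~\ref{tab:compare} compares the results with those of~\cite{Wang26}, which are the only
earlier results in this model that we know of.

\begin{table}[!htb]
\centering
\caption{Earlier and new bounds. The first two rows are for two heads, and $\beta=1+\delta_r$.}
\label{tab:compare}
\small
\begin{tabular}{l|ll}
\toprule
 & Wang~\cite{Wang26} & This paper\\
\midrule
$d\ge2$, $r=3$ & $\Omega_d(n^\beta/\log n)$, $O_d(n^\beta)$ & $\Theta_d(n^\beta)$\\[2pt]
$d\ge2$, $4\le r<\infty$ & $\Omega_{d,r}(n^\beta/\log n)$, $O_{d,r}(n^\beta\log^2n)$ & $\Theta_d(n^\beta)$\\[2pt]
Factor saved by $k$ heads & between $1$ and $O(k)$, for fixed $k$ & $\Theta_d(k^{\delta_r})$\\[2pt]
Rounds for the fully adaptive cost & $O(\log^3n)$, deterministic & $\Theta_d(\log\log n)$, randomized\\[2pt]
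Lower bound covers success probability & $1$ & above $2^{-n^\eta}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Overview}

Write $R=n/k$, and suppose that the order is known up to \emph{segments} of about $b$ consecutive ranks. On a random
input, a cube of side $H=(R/b)^{1/D}$ and $k$ other cubes of this side have about one pair of keys between them that
share a segment. So a useful comparison should cost a move of length about $H$. Shrinking the segments to size $b'$ in one
round takes about $nb/b'$ useful comparisons. This suggests that such a round costs $n\Lambda(b,b')$, where
\begin{equation}\label{eq:Lambda}
  \Lambda(b,b')=\Bigl(\frac Rb\Bigr)^{1/D}\frac b{b'}=\frac{R^{1/D}b^q}{b'} .
\end{equation}
For two heads this is the balance found in~\cite{Wang26}. Our task is to make it accurate to a constant factor in each
round, and to keep these factors from accumulating over the rounds.

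\paragraph{The Algorithm.}
We start from Wang's sampling algorithm. A round selects random cubes and compares each key in them with the rest of its
segment. Progress is measured by the \emph{dispersion} $S_h$, which counts for every key the cubes of side $h$ that its
segment meets. Wang samples cubes of every side at the largest rate that the analysis permits, and loses a logarithm in
each of two sums over the sides.

We track the single quantity $T_H=\sum_{h\le H}hS_h$ instead. Each side $y\le H$ could be sampled at rate $(y/H)/b'$ for a
price of $n\Lambda(b,b')$. We damp this rate by a factor $(y/H)^\gamma$, for a small $\gamma>0$, so that the prices form a
geometric series. Damping leaves too much dispersion at the small sides, and one more sparse sample of single keys limits
the excess to a factor $(b')^{2\gamma}$. The next round works with a larger side $H$, and this growth absorbs the excess.

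\paragraph{The Lower Bound.}
As in~\cite{Wang26}, we cut a random input into blocks of nearby ranks, refine the blocks after every round, and show that
most keys are never compared inside their block. The logarithm in~\cite{Wang26} is lost in bounding how many pairs from a
common block a route can visit. That bound charges every short stretch of the route for the most crowded place in the
grid. We take a union bound over longer stretches, along which crowded places average out. The events for disjoint pairs
are independent, and a stretch has few overlapping pairs within reach.

With $k$ heads, naming the two heads of every comparison would cost a factor $k^2$ per comparison in this union bound,
which is too much. But comparisons by disjoint pairs of heads can be reordered freely. Counting up to such reorderings
costs only $4k$ per comparison, and this gives the exact dependence on $k$.

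\paragraph{Many Rounds.}
Giving all rounds the same budget would lose a factor depending on $r$ in both bounds. However, changing the budget of
round $t$ by a factor $\lambda$ changes the final segment size only by a factor $\lambda^{q^{r-t}}$. So the budgets can
be tilted geometrically at a constant price. The algorithm gives the early rounds less, so that their movements have a
bounded sum. The lower bound allows them more, so that the fractions of keys they compare inside blocks have a bounded sum.

Section~\ref{sec:prelims} sets up the model and the tilted schedules, and Section~\ref{sec:density} bounds what a route
can visit. Sections~\ref{sec:lb} and~\ref{sec:ub} prove the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:many}
shows that the number of heads must be restricted, Section~\ref{sec:graphs} passes to other graphs, and
Section~\ref{sec:discussion} lists what remains open.

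\subsection{Related Work}

The model, the exponent $\delta_r$, and the outline of both proofs are due to Wang~\cite{Wang26}. From that paper we take
segments, dispersion, the sampling of cubes of many sides, and the traversal of a tree of cubes. We also take the idea of
conditioning on block labels round by round. Lemmas~\ref{lem:fresh} and~\ref{lem:sample} below are variants of its
Lemmas~4.8 and~5.8, and we include their proofs. Splitting by random keys goes back to samplesort~\cite{FM70}.

Bounding the number of random points on a path is the subject of greedy lattice paths and
animals~\cite{CGGK93,Martin02,BSV26}. If the sites of $\mathbb Z^D$ are marked independently with probability $p$, a long
path collects $O(p^{1/D})$ marks per step~\cite{Lee97,Martin02}. Lemma~\ref{lem:density} is a bound of this kind for
dependent marks and several heads, and it uses the path counting familiar from that literature. Our encoding of the order
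in which heads meet is the normal form of Cartier and Foata~\cite{CF69}. The same structure appears as stable set
sequences in the analysis of the algorithmic local lemma~\cite{KS11}.

When comparisons are counted instead of movement, randomized sorting in a fixed number $r$ of rounds costs
$\Theta(n^{1+1/r})$~\cite{AAV86,AA88}. A doubly logarithmic number of rounds, as in Corollary~\ref{cor:rounds}, occurs
there for finding the maximum deterministically with $n$ processors~\cite{Valiant75}. Models in which every comparison has
its own price~\cite{CFGKRS02,GK05} differ from ours in that the price does not depend on the previous comparison.

\section{Preliminaries}\label{sec:prelims}

This section states the model, collects the properties of the grid that the proofs use, and constructs the schedules.

\subsection{The Model}

\begin{definition}[The Movement Model~\cite{Wang26}]
Let $n=m^d$. The \emph{positions} are the points of $[m]^d$, and $\dist$ is the $\ell_1$ distance. An input is a total
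order on the keys stored at the positions. We do not distinguish a key from its position.
\begin{enumerate}[label=\arabic*.]
\item \emph{Routes.} A \emph{configuration} gives a position to each of $k$ heads. A \emph{route} is a sequence of
  configurations in which each step moves one head by distance $1$. Its \emph{movement} is its number of steps.
  Initially all heads are at $(1,\dots,1)$.
\item \emph{Comparisons.} A \emph{cell} is a set of two distinct positions. A route \emph{visits} a cell if one of its
  configurations has a head on each of the two. The \emph{outcome} of the cell is the order of its two keys.
\item \emph{Rounds.} In each of $r$ rounds, an algorithm uses its coins and the earlier outcomes to choose a route from
  the current configuration. It then receives the outcomes of all cells that this route visits. At the end it outputs an
  order. For $r=\infty$ any finite number of rounds is allowed.
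\item \emph{Cost.} $\Mk{r}$ is the infimum, over $r$-round algorithms whose output is always correct, of the expected
  total movement on a worst input.
\end{enumerate}
\end{definition}

\paragraph{Notation.}
We keep the symbols $D$, $q$, $\delta_r$, $\eta$, $R=n/k$, and $\Lambda$ of the introduction. Logarithms are binary. From
now on, all hidden constants depend on $d$ only, and $n$ is assumed to exceed a constant that depends on $d$ only. Unless
stated otherwise, $2\le k\le2n^\eta$.

A \emph{side} is a power of two $h$ with $1\le h\le m$, and sums over $h$ or $y$ range over sides. Cutting every axis
after each multiple of $h$ gives a partition $\cP_h$ of the grid. We call its parts \emph{$h$-cubes}, including those that
the boundary cuts short. The \emph{anchor} of a cube is its coordinatewise smallest position.

\begin{observation}\label{obs:grid}
\begin{enumerate}[label=\textup{(\alph*)}]
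\item The partitions $\cP_h$ are nested, $\cP_1$ consists of single positions, and $|\cP_h|=O(n/h^d)$. An $h$-cube has
  diameter $O(h)$, and the grid has diameter $O(m)$.
\item Some walk of length $O(n/h^{d-1})$, the \emph{$h$-sweep}, passes through the anchors of all $h$-cubes.
\item There is a constant $C_0\ge1$ such that $\sum_v e^{-\dist(u,v)/s}\le C_0s^d$ for every position $u$ and every
  $s\ge1$. In particular, at most $eC_0s^d$ positions lie within distance $s$ of $u$.
\end{enumerate}
\end{observation}

\begin{proof}
Part~(a) is immediate. For~(b), take the cubes in serpentine order, so that consecutive anchors are at distance $h$.
For~(c), the sum factors over the axes, and each factor is at most $1+2/(e^{1/s}-1)\le3s$.
\end{proof}

\subsection{Tilted Schedules}

Call $r$ \emph{short} if $q^r\log R\ge2D$, and \emph{long} otherwise. Thus $r=1$ is short and $r=\infty$ is long. Since
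$\delta_r-1/D=\delta_rq^r$ and $\delta_r\le1$,
\begin{equation}\label{eq:long}
  R^{1/D}\le R^{\delta_r}\le2^{q^r\log R}R^{1/D}.
\end{equation}
Since $q\le e^{-1/D}$, every short $r$ satisfies
\begin{equation}\label{eq:short}
  2^{r/D}\le q^{-r}\le\log n .
\end{equation}

The next lemma gives the segment sizes for the algorithm when $\theta=1$, and for the lower bound when $\theta=-1$. For
$B=R$, the middle term of~\eqref{eq:schedule} is $\Lambda(b_{t-1},b_t)$.

\begin{lemma}\label{lem:schedule}
Let $q^r\log B\ge2D$ and $\theta\in\{-1,1\}$. There are real numbers $B=b_0>b_1>\dots>b_r=1$ such that, for $1\le t\le r$,
\begin{equation}\label{eq:schedule}
  \tfrac14\,B^{\delta_r}2^{-\theta(r-t)/D}\ \le\ \frac{B^{1/D}b_{t-1}^{\,q}}{b_t}\ \le\ 4\,B^{\delta_r}2^{-\theta(r-t)/D}.
\end{equation}
If $\theta=1$, then also $b_t\le(b_{t-1}/b_t)^{2D}$.
\end{lemma}

\begin{proof}
Put
\[
  \bar a=\frac{\log B}{q^{-r}-1},\qquad a=\frac{\log B-\theta r}{q^{-r}-1},\qquad
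  \log b_t=a\,(q^{t-r}-1)+\theta(r-t).
\]
Then $b_0=B$ and $b_r=1$. Bernoulli's inequality gives $i\le D(q^{-i}-1)$ for every integer $i\ge0$, so
$|a-\bar a|\le D$. Since $\bar a\ge q^r\log B\ge2D$, we get $a\ge D$. Hence
\[
  \log(b_{t-1}/b_t)=\frac aD\,q^{t-1-r}+\theta>0 .
\]
Next,
\[
  q\log b_{t-1}-\log b_t=\frac aD+\theta q-\frac{\theta(r-t)}D .
\]
Here $a/D+\theta q$ differs by at most $2$ from $\bar a/D=(\delta_r-1/D)\log B$, which proves~\eqref{eq:schedule}. For
$\theta=1$, the same case of Bernoulli's inequality gives
$\log b_t\le(a+D)(q^{t-r}-1)\le2aq^{t-1-r}\le2D\log(b_{t-1}/b_t)$.
\end{proof}

\section{Routes Through Co-Blocked Cells}\label{sec:density}

This section shows that, on a random input, no route visits many cells whose two keys are close in rank. We generate the
\emph{uniform input} by giving the positions independent \emph{values} $U_x$, uniform in $[0,1)$, and ordering them by
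value. Ties have probability zero and are ignored.

\begin{definition}[Labels and Blocks]
For an integer $K\ge1$, the \emph{label} of $x$ at \emph{resolution} $K$ is $\lfloor KU_x\rfloor$. The positions with a
given label form a \emph{block}. A cell is \emph{co-blocked} if it lies inside a block, and $\cC_K$ is the set of these
cells.
\end{definition}

We first count the sets of cells that a short route can visit. This count does not involve the input.

\begin{lemma}\label{lem:count}
Let $\mu,s\ge1$ be integers. The number of sets of $\mu$ cells that are visited by some route of movement at most
$\mu s$, from any starting configuration, is at most
\[
  (nk)^k\bigl(4eC_0^2\,k\,s^D\bigr)^\mu .
\]
\end{lemma}

\begin{proof}
Fix such a set and a route that visits it. We encode first which heads meet, and then where they meet. Assign to each cell
one moment at which it is visited and two heads that stand on its positions at that moment. Order the cells by their
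moments, breaking ties arbitrarily. The \emph{depth} of a cell is $1$ if no earlier cell shares a head with it. Otherwise
it is one more than the largest depth of an earlier cell that does. Thus the cells assigned to any one head have strictly
increasing depths.

\emph{Heads.} Let $F_i$ be the set of the pairs of heads assigned to cells of depth $i$. The pairs in $F_i$ are disjoint,
each pair of $F_{i+1}$ meets a pair of $F_i$, and $\sum_i|F_i|=\mu$. There are at most $k^k$ choices of $F_1$. In every
pair of $F_{i+1}$, mark one head that occurs in $F_i$. Given $F_i$, we can describe $F_{i+1}$ by one bit for each of the
$2|F_i|$ heads of $F_i$, which says whether it is marked, and by the name of the partner of each marked head. In total this
takes $2\mu$ bits and $\mu-|F_1|$ names. So there are at most $k^k(4k)^\mu$ sequences $F_1,F_2,\dots$.

\emph{Positions.} Fix this sequence and one of the $n^k$ starting configurations. The cells are determined once we list,
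for every head, its positions in its assigned cells in order of depth. These lists have $2\mu$ entries in all. Let
$\ell_j$ be the distance of the $j$-th entry from the previous entry of the same list, or from the starting position of
the head if there is none. The route forces $\sum_j\ell_j\le\mu s$, that is, $e^\mu\prod_je^{-\ell_j/s}\ge1$. So the
number of possible lists is at most the sum of $e^\mu\prod_je^{-\ell_j/s}$ over all lists. Summing over one entry at a
time, from the end of each list, Observation~\ref{obs:grid}(c) bounds this sum by $e^\mu(C_0s^d)^{2\mu}$.
\end{proof}

Let $z=\lceil n^{2\eta}\rceil$. Since $k\le2n^\eta$ and $n$ is large, $(nk)^k\le2^z$.

\begin{lemma}\label{lem:density}
There is a constant $C_1\ge1$ with the following property. Let $K$ be an integer with $n^{1/(2D)}\le K\le n$. With
probability at least $1-2^{1-z}$ over the uniform input, for every $L\ge n$, every route of movement at most $L$ visits at
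most $C_1L\,(k/K)^{1/D}$ cells of $\cC_K$.
\end{lemma}

\begin{proof}
We exclude two unlikely events, and then cut a route into pieces of movement $\mu s$, where
\[
  \mu=z^2,\qquad s=\Bigl\lfloor\Bigl(\frac K{48C_0^2k}\Bigr)^{1/D}\Bigr\rfloor .
\]
Since $\eta<1/(2D)$, we have $s\ge1$ and $s=\Theta((K/k)^{1/D})$. Both $\mu$ and $s$ are at most $\sqrt n$.

For a configuration $c$, let $Y_c$ be the set of positions within distance $\mu s$ of one of its heads. We have
$k\mu^d=O(n^{(4d+1)\eta})=O(n^{1/(50d)})$, which is at most $n^{1/(40d)}\le K^{1/10}$. So
Observation~\ref{obs:grid}(c) gives
\[
  |Y_c|\le k\,eC_0(\mu s)^d\le k\mu^d\sqrt K\le K^{3/5}.
\]
The two events are the following.
\begin{itemize}
\item Some route of movement at most $\mu s$ visits $\mu$ pairwise disjoint cells of $\cC_K$. A given set of $\mu$
  disjoint cells lies in $\cC_K$ with probability $K^{-\mu}$. By Lemma~\ref{lem:count} and the choice of $s$, this event
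  has probability at most $(nk)^k4^{-\mu}\le2^{-z}$.
\item Some $Y_c$ contains $z$ disjoint triples of positions, each of which lies inside a block. Given disjoint triples do
  so independently, each with probability $K^{-2}$. So this event has probability at most
  $n^k(K^{9/5}K^{-2})^z\le2^z4^{-z}=2^{-z}$.
\end{itemize}

Suppose that neither occurs, and take a route of movement at most $\mu s$ that starts at $c$. Its heads stay in $Y_c$. Call
a position of $Y_c$ \emph{crowded} if its block has at least three positions in $Y_c$. A set of $j\ge3$ positions contains
at least $j/5$ disjoint triples, so fewer than $5z$ positions are crowded. They form fewer than $13\mu$ cells. Every other
cell of $\cC_K$ inside $Y_c$ is the whole intersection of a block with $Y_c$. These cells are pairwise disjoint, so the
route visits fewer than $\mu$ of them. It therefore visits fewer than $14\mu$ cells of $\cC_K$.

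A route of movement at most $L$ splits into at most $1+L/(\mu s)$ such pieces. Since $\mu s\le n\le L$, it visits at most
$28L/s=O(L(k/K)^{1/D})$ cells of $\cC_K$.
\end{proof}

\section{The Lower Bound}\label{sec:lb}

We prove the lower bound in a form that allows the algorithm to err.

\begin{theorem}[Lower Bound]\label{thm:lb}
For every $d$ there are $\eps>0$ and $n_0$ such that the following holds for all $n\ge n_0$, all
$r\in\{1,2,\dots\}\cup\{\infty\}$, and all $2\le k\le2n^\eta$. On the uniform input, the probability that an $r$-round
algorithm with $k$ heads both moves at most $\eps n(n/k)^{\delta_r}$ and outputs the correct order is at most
$2^{-n^\eta}$.
\end{theorem}

Section~\ref{subsec:clean} shows that keys which have not been compared inside their blocks keep random values, and that
one round removes few of these keys. Section~\ref{subsec:sum} adds up the rounds.

\subsection{Clean Positions}\label{subsec:clean}

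Fix a deterministic algorithm with a finite number $r$ of rounds, and fix powers of two $K_0\le K_1\le\dots\le K_r$. The
labels at resolution $K_t$ determine those at all earlier resolutions.

\begin{definition}[Clean Positions and Histories]
Let $A_0$ be the set of all positions. Round $t$ \emph{exposes} the set $Z_t$ of those positions of $A_{t-1}$ that belong
to a cell of $\cC_{K_t}$ visited in this round. The positions of $A_t=A_{t-1}\setminus Z_t$ are \emph{clean} after round
$t$. The \emph{history} $\cF_t$ consists of all labels at resolution $K_t$ and all outcomes of rounds $1,\dots,t$.
\end{definition}

The history $\cF_t$ determines $A_t$. It also determines the route of round $t+1$ if $t<r$, and the output if $t=r$.

\begin{lemma}\label{lem:fresh}
Given $\cF_t$ and the values outside $A_t$, the values $U_x$ with $x\in A_t$ are independent, and each is uniform on the
interval of length $1/K_t$ specified by its label.
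\end{lemma}

\begin{proof}
Let $U$ be an input with a given history and clean set $A_t$. Let $U'$ have the same labels at resolution $K_t$ and the
same values outside $A_t$. We show by induction on $j\le t$ that round $j$ has the same outcomes on $U$ and $U'$. The
earlier outcomes agree, so the routes of round $j$ agree. If a cell on this route meets $A_t$, then its two positions have
different labels at resolution $K_j$, and these labels decide its outcome. If the cell avoids $A_t$, then its two values
are unchanged.

So $U'$ has the same history as $U$. The set of inputs with this history is therefore the product of the label intervals
of $A_t$ with a set of values for the other positions, and the lemma follows.
\end{proof}

Let $Q_t$ be the number of cells of $\cC_{K_{t-1}}$ that round $t$ visits. It is determined by $\cF_{t-1}$.

\begin{lemma}\label{lem:exposure}
For every $1\le t\le r$ and $\tau>0$,
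\[
  \Pr\Bigl[\,|Z_t|\ge2\tau\ \text{ and }\ Q_tK_{t-1}/K_t\le\tau/4\,\Bigr]\le2^{1-\tau/2}.
\]
\end{lemma}

\begin{proof}
Condition on a history $\cF_{t-1}$ with $Q_tK_{t-1}/K_t\le\tau/4$ and on the values outside $A_{t-1}$. The $Q_t$ cells are
then the edges of a fixed graph. Order the positions so that those outside $A_{t-1}$ come first, and reveal the labels at
resolution $K_t$ in this order. Call $v\in A_{t-1}$ a \emph{hit} if its new label equals that of an earlier neighbor.

Let $v$ have $g_v$ earlier neighbors. By Lemma~\ref{lem:fresh}, its new label is uniform over $K_t/K_{t-1}$ possibilities,
whatever was revealed before. So $v$ is a hit with conditional probability at most $g_vK_{t-1}/K_t$. Since
$\sum_vg_v\le Q_t$, the number $N$ of hits satisfies
\[
  \E\,2^N\le\prod_v\bigl(1+g_vK_{t-1}/K_t\bigr)\le e^{\tau/4}\le2^{\tau/2}.
\]
By Markov's inequality, $\Pr[N\ge\tau]\le2^{-\tau/2}$. The same bound holds if we reverse the order within $A_{t-1}$. A
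position of $Z_t$ has a neighbor with the same new label, so it is a hit in at least one of the two orders.
\end{proof}

\begin{lemma}\label{lem:guess}
Given $\cF_r$, the output is correct with probability at most $2^{K_r-|A_r|}$.
\end{lemma}

\begin{proof}
Let the $i$-th block at resolution $K_r$ contain $c_i$ positions of $A_r$. By Lemma~\ref{lem:fresh}, these positions are
in uniformly random order, independently for different blocks. The output is fixed, so it is correct with probability at
most $\prod_i1/c_i!\le\prod_i2^{1-c_i}$.
\end{proof}

\subsection{Summing over the Rounds}\label{subsec:sum}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\eps=1/(1024\cdot4^DC_1)$ and $L=\eps nR^{\delta_r}$. Then $L\ge n$. It suffices to prove the bound for each
outcome of the coins, so let the algorithm be deterministic. Modify it to stop, with an arbitrary output, instead of running
a route that would take its total movement above $L$. This changes no execution of movement at most $L$. We may therefore
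assume that the algorithm always moves at most $L$, and bound the probability that it is correct.

We will choose resolutions with $K_r\le n/4$ for which $|A_r|\ge n/2$ except with probability $\tfrac12\,2^{-n^\eta}$.
By Lemma~\ref{lem:guess}, the output is then correct with probability at most
$\tfrac12\,2^{-n^\eta}+2^{-n/4}\le2^{-n^\eta}$.

\emph{Long $r$.} By~\eqref{eq:long}, $L\le4^D\eps nR^{1/D}$. We use only this bound, so the actual number of rounds does
not matter, and the argument includes $r=\infty$. Let every resolution equal the power of two $K$ with $n/8<K\le n/4$. Apply
Lemma~\ref{lem:density} to the concatenation of all routes. Except with probability $2^{1-z}\le\tfrac12\,2^{-n^\eta}$, it
visits at most
\[
  C_1L\,(8/R)^{1/D}\le3\cdot4^DC_1\eps n\le n/4
\]
cells of $\cC_K$. Then at most $n/2$ positions are ever exposed.

\emph{Short $r$.} Take the schedule of Lemma~\ref{lem:schedule} with $B=R$ and $\theta=-1$. Writing
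$\Lambda_t=\Lambda(b_{t-1},b_t)$, we have $\Lambda_t\ge\tfrac14R^{\delta_r}2^{(r-t)/D}$. Let $K_0=1$, and for $t\ge1$ let
$K_t$ be the power of two with
\[
  \frac n{8b_t}<K_t\le\frac n{4b_t}.
\]
Since $\Lambda_1=R/b_1$, we have $K_1>k\Lambda_1/8\ge R^{1/D}/16\ge n^{1/(2D)}$. So, except with probability $r2^{1-z}$,
the conclusion of Lemma~\ref{lem:density} holds at all of $K_1,\dots,K_{r-1}$. On this event, for $t\ge2$,
\[
  \frac{Q_tK_{t-1}}{K_t}\le C_1L\,\frac{k^{1/D}K_{t-1}^{\,q}}{K_t}
  \le C_1L\,k^{1/D}\Bigl(\frac n{b_{t-1}}\Bigr)^q\,\frac{8b_t}n=\frac{8C_1L}{\Lambda_t}.
\]
For $t=1$, the heads start together and each step visits fewer than $k$ new cells. So $Q_1\le kL$ and
$Q_1K_0/K_1\le8L/\Lambda_1$. Hence, for every $t$,
\[
  \frac{Q_tK_{t-1}}{K_t}\le32C_1\eps n\,2^{-(r-t)/D}\le\frac{\tau_t}4,
  \qquad\text{where }\ \tau_t=\frac n{8D}\,2^{-(r-t)/D}.
\]

By~\eqref{eq:short}, $\tau_t\ge n/(8D\log n)$ and $r\le D\log\log n$. Lemma~\ref{lem:exposure} now shows that
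$|Z_t|<2\tau_t$ for all $t$, except with total probability at most
\[
  r2^{1-z}+r2^{1-n/(16D\log n)}\le\tfrac12\,2^{-n^\eta}.
\]
Since $\sum_{i\ge0}2^{-i/D}\le2D$, we have $\sum_t2\tau_t\le n/2$. So $|A_r|\ge n/2$, as required.
\end{proof}

\section{Routing and the Damped Sampling Algorithm}\label{sec:ub}

This section gives the matching algorithm and ends with the proof of Theorem~\ref{thm:main}. The input is fixed and
arbitrary, and expectations are over the coins. Lemmas~\ref{lem:sample}--\ref{lem:output} hold for every $2\le k\le n$.

\subsection{Samples and Routes}

The state of the algorithm is a list of \emph{resolved keys} and \emph{segments}, arranged in increasing order. A segment
is a set of keys with consecutive ranks. At the start all keys form one segment. A round chooses some unresolved keys as
\emph{pivots} and compares each pivot with all other keys of its segment. The pivots are then resolved, and the nonempty
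parts into which they cut the old segments are the new segments. The list is always consistent with the input, so the
input is sorted once every key is resolved.

\begin{definition}[Dispersion and Samples]
Let $G_v$ be the segment of $v$, or the empty set if $v$ is resolved. Let $\cP_h(G)$ be the set of $h$-cubes that meet
$G$. The \emph{dispersion} at side $h$ and the \emph{weighted dispersion} up to side $H$ are
\[
  S_h=\sum_v|\cP_h(G_v)|,\qquad T_H=\sum_{h\le H}h\,S_h .
\]
A \emph{sample} of side $y$ and rate $p$ selects every $y$-cube independently with probability $p$, and makes the
unresolved keys of the selected cubes pivots.
\end{definition}

The partitions are nested, so $S_h$ is nonincreasing in $h$. Hence, for sides $H\le X$,
\begin{equation}\label{eq:T}
  T_X\le T_H+2XS_H\le3\,\frac XH\,T_H .
\end{equation}

\begin{lemma}\label{lem:sample}
Suppose that a round draws a sample of side $y$ and rate $p$, possibly along with other samples. Whatever the state before
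the round, the state after it satisfies $\E|\cP_h(G_v)|\le2/p$ for every key $v$ and every side $h\ge y$. In particular,
$\E S_h\le2n/p$.
\end{lemma}

\begin{proof}
It suffices to treat $h=y$ and a key $v$ that is unresolved before the round. Read its old segment upward, beginning with
$v$, and list the $y$-cubes in order of first appearance. If the part of the new $G_v$ from $v$ upward meets at least $j$
cubes, then it meets the first $j$ cubes of the list, so none of them was selected. This has probability at most
$(1-p)^j$. Summing over $j\ge1$, this part meets at most $1/p$ cubes in expectation. The same holds downward.
\end{proof}

All our routes in this section come from the next lemma. One head sweeps the grid with a coarse step, while each of the
others waits in a small cube of pivots.

\begin{lemma}\label{lem:route}
Let $y\le X$ be sides, let $\cJ\subseteq\cP_y$, and let $V$ be a set of pivots that lie in cubes of $\cJ$. From any
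configuration there is a route that compares each $v\in V$ with all other keys of $G_v$ and has movement
\[
  O\Bigl(kn+\frac{|\cJ|\,R}{X^{d-1}}+\sum_{v\in V}\sum_{h\le X}h\,|\cP_h(G_v)|\Bigr).
\]
For $X=1$ the double sum can be omitted.
\end{lemma}

\begin{proof}
List $\cJ$ in the order of the $y$-sweep. Cut the list into $k-1$ runs of at most $\lceil|\cJ|/(k-1)\rceil$ cubes, and give
one run to each of the heads $2,\dots,k$. The route consists of passes. Before pass $i$, each of these heads goes to the
anchor of the $i$-th cube of its run, if there is one. By following the $y$-sweep, each head does all of this with
movement $O(n)$. In a pass, head $1$ runs through the $X$-sweep, forward and backward in alternate passes. These moves,
together with the move of head $1$ to the start of the sweep, give the first two terms. If $X=1$, then all required cells
have been visited.

Otherwise we add detours. When head $1$ first reaches the anchor of an $X$-cube $I$ in a pass, we treat in turn every
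$v\in V$ that lies in a cube of this pass and has $G_v\cap I\ne\emptyset$. The head waiting in the cube of $v$ moves to
$v$. The cubes of all sides $h\le X$ that lie in $I$ and meet $G_v$ form a tree with root $I$, and its leaves are the keys
of $G_v\cap I$. Head $1$ walks through the anchors of this tree depth first, and then both heads return to their anchors.
The edge from an $h$-cube to its parent costs $O(h)$, and the moves to and from $v$ cost $O(X)$, which we charge to the
root. Summing over $I$ and $v$ gives the last term.
\end{proof}

If $V$ is the set of pivots of a sample of rate $p$, then each unresolved key lies in $V$ with probability $p$. So the
double sum has expectation $p\,T_X$.

\subsection{One Refinement Round}

Let $\gamma=1/(4D^2)$. For $1\le b\le R$, let $H(b)$ be the largest power of two that is at most $(R/b)^{1/D}$.
Algorithm~\ref{alg:refine} describes a round that takes the segment size from $b$ to $b'$, in the sense of weighted
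dispersion.

\begin{algorithm}[!htb]
\caption{The round $\textsc{Refine}(b,b')$}\label{alg:refine}
\begin{algorithmic}[1]
\REQUIRE $1\le b'\le b\le R$; $H=H(b)$.
\FOR{every side $y\le H$}
  \STATE Draw a sample of side $y$ and rate $p_y=(y/H)^{1+\gamma}/b'$.
  \STATE For its pivots, plan the route of Lemma~\ref{lem:route}, with $\cJ$ the selected cubes and $X=H^2/y$.
\ENDFOR
\STATE Draw the \emph{sparse sample}, of side $1$ and rate $1/(b')^2$.
\STATE Let $X_\star$ be the largest power of two that is at most $H\,(b')^{1/(D-1)}$. For the pivots of the sparse sample,
  plan the route of Lemma~\ref{lem:route}, with $y=X=X_\star$ and $\cJ=\cP_{X_\star}$.
\STATE Run the planned routes one after another as a single round, and update the state.
\end{algorithmic}
\end{algorithm}

The numbers $X$ used here are sides, and they are at least $H$. Indeed, $H\le H^2/y\le R^{1/d}\le m$, and
$H\le X_\star\le R^{1/(D-1)}\le m$ because $b'\le b\le R$ and $D-1\ge d$.

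\begin{lemma}\label{lem:cost}
From a state with weighted dispersion $T_H$, where $H=H(b)$, the round $\textsc{Refine}(b,b')$ has expected movement
\[
  O\Bigl(kn\log n+\frac{nbH+T_H}{b'}\Bigr).
\]
\end{lemma}

\begin{proof}
There are $O(\log n)$ routes, so the first terms in Lemma~\ref{lem:route} add up to $O(kn\log n)$. We bound the other two
terms, using $R=O(bH^D)$.

For the sample of side $y$ we have $\E|\cJ|=O(p_yn/y^d)$ and $(Xy)^d=H^D$. By~\eqref{eq:T}, the two terms have expectation
\[
  O\Bigl(\frac{p_y\,nRX}{(Xy)^d}+p_yT_X\Bigr)=O\Bigl(p_y\frac XH\,(nbH+T_H)\Bigr)
  =O\Bigl(\Bigl(\frac yH\Bigr)^\gamma\,\frac{nbH+T_H}{b'}\Bigr).
\]
The factors $(y/H)^\gamma$ form a geometric series with sum $O(1)$.

For the sparse sample we have $|\cJ|=O(n/X_\star^d)$ and $X_\star^{D-1}=\Omega(H^{D-1}b')$. So the second term is
$O(nR/X_\star^{D-1})=O(nbH/b')$. Since $X_\star\le Hb'$, the expectation $T_{X_\star}/(b')^2$ of the last term is at most
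$3T_H/b'$ by~\eqref{eq:T}.
\end{proof}

The next bound does not depend on the state that enters the round. This is why its constant does not grow with the number
of rounds.

\begin{lemma}\label{lem:output}
Let $b'\le(b/b')^{2D}$ and $H'=H(b')$. From any state, $\textsc{Refine}(b,b')$ leads to a state with
$\E T_{H'}=O(nb'H')$. If $b'=1$, it resolves every key.
\end{lemma}

\begin{proof}
The sample of side $H$ has rate $1/b'$. This proves the last claim. By Lemma~\ref{lem:sample}, it also gives
$\E S_h\le2nb'$ for $h\ge H$, so the sides with $H<h\le H'$ contribute at most $4nb'H'$ to $\E T_{H'}$.

For $h\le H$, apply Lemma~\ref{lem:sample} both to the sparse sample and to the sample of side $h$. The minimum of two
numbers is at most their geometric mean with weights $2\gamma$ and $1-2\gamma$, and $(1+\gamma)(1-2\gamma)\le1-\gamma$. So
\[
  \E S_h\le2nb'\min\bigl\{b',\,(H/h)^{1+\gamma}\bigr\}\le2nb'\,(b')^{2\gamma}(H/h)^{1-\gamma}.
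\]
Multiplying by $h$ and summing gives another geometric series:
\[
  \sum_{h\le H}h\,\E S_h\le2nb'\,(b')^{2\gamma}H\sum_{h\le H}(h/H)^\gamma=O\bigl(nb'\,(b')^{2\gamma}H\bigr).
\]
By the hypothesis and the choice of $\gamma$, we have $(b')^{2\gamma}\le(b/b')^{1/D}$. Hence
$(b')^{2\gamma}H\le(R/b')^{1/D}\le2H'$.
\end{proof}

\subsection{The Upper Bound}

\begin{algorithm}[!htb]
\caption{The damped sampling algorithm}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE a short $r$; the schedule $b_0,\dots,b_r$ of Lemma~\ref{lem:schedule} with $B=R$ and $\theta=1$.
\STATE \textbf{Round $1$.} Draw a sample of side $1$ and rate $1/b_1$. Run the route of Lemma~\ref{lem:route}, with
  $y=X=1$ and $\cJ$ the selected positions, and update the state.
\FOR{$t=2,\dots,r$}
  \STATE \textbf{Round $t$.} Run $\textsc{Refine}(b_{t-1},b_t)$.
\ENDFOR
\STATE Output the list of resolved keys.
\end{algorithmic}
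\end{algorithm}

\begin{theorem}[Upper Bound]\label{thm:ub}
For every short $r$ and every $2\le k\le2n^\eta$, Algorithm~\ref{alg:main} always sorts, and its expected movement on
every input is $O(nR^{\delta_r})$.
\end{theorem}

\begin{proof}
Since $b_r=1$, the last round resolves every key, so the output is correct. Let $\Lambda_t=\Lambda(b_{t-1},b_t)$.

By Lemma~\ref{lem:route}, round $1$ has expected movement $O(kn+nR/b_1)=O(kn+n\Lambda_1)$. The state after any round $t$
satisfies
\begin{equation}\label{eq:invariant}
  \E T_{H(b_t)}=O\bigl(nb_tH(b_t)\bigr).
\end{equation}
For $t=1$ this holds because Lemma~\ref{lem:sample} gives $\E S_h\le2nb_1$ for all $h$. For $t\ge2$ it is
Lemma~\ref{lem:output}, whose hypothesis is the last claim of Lemma~\ref{lem:schedule}. So, by Lemma~\ref{lem:cost}
and~\eqref{eq:Lambda}, round $t\ge2$ has expected movement
\[
  O\bigl(kn\log n+nb_{t-1}H(b_{t-1})/b_t\bigr)=O(kn\log n+n\Lambda_t).
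\]
By~\eqref{eq:schedule}, $\sum_t\Lambda_t\le4R^{\delta_r}\sum_{i\ge0}2^{-i/D}=O(R^{\delta_r})$. By~\eqref{eq:short} and
$k\le2n^\eta$, the other terms add up to $O(kn\log^2n)=O(nR^{1/D})=O(nR^{\delta_r})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n$ is below a constant depending on $d$, both sides are $\Theta(1)$, so let $n$ be large. By Theorem~\ref{thm:lb}, an
algorithm that is always correct moves more than $\eps nR^{\delta_r}$ on the uniform input with probability at least
$1/2$. Hence its expected movement on some input is at least $\eps nR^{\delta_r}/2$.

For short $r$ the upper bound is Theorem~\ref{thm:ub}. For long $r$, including $r=\infty$, run Algorithm~\ref{alg:main}
with the largest short number $r_\star<r$ of rounds. Then $q^{r_\star}\log R<2D/q\le4D$, so~\eqref{eq:long} gives
$R^{\delta_{r_\star}}\le2^{4D}R^{1/D}\le2^{4D}R^{\delta_r}$.
\end{proof}

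\begin{proof}[Proof of Corollary~\ref{cor:rounds}]
By Theorem~\ref{thm:main}, $\Mk{r}/\Mk{\infty}=\Theta(R^{\delta_rq^r})$. Since $1/D\le\delta_r\le1$ and
$\log R=\Theta(\log n)$, this ratio is bounded exactly when $q^r\log n$ is bounded.
\end{proof}

\section{Many Heads}\label{sec:many}

With enough heads a different route becomes cheaper. All heads but one stand on pivots of the same segment, and the
remaining head tours that segment. We use this route to show that, for $d\ge3$, the exponent $\eta=1/(250d^2)$ in
Theorem~\ref{thm:main} cannot be raised to $1/d^2$.

\begin{proposition}\label{prop:many}
Let $d\ge3$, $r=2d$, and $k=\lceil n^{1/d^2}\rceil$. There is $c>0$, depending only on $d$, such that
$\Mk{r}=O\bigl(n^{1-c}(n/k)^{\delta_r}\bigr)$.
\end{proposition}

\begin{proof}
We replace the first two rounds of Algorithm~\ref{alg:main} and follow a cheaper schedule afterwards. Let
$\Delta=R^{\delta_r}$ and $\sigma=1/(18d^2)$. Since $q^D\le1/2$, we have $1/D<\delta_r\le1/d$. Also $R\ge n^{8/9}/2$, so
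\begin{equation}\label{eq:Delta}
  \Delta\le n^{1/d},\qquad\Delta=\Omega\bigl(n^{4/(9d)}\bigr),\qquad k\log n=O(\Delta n^{-\sigma}).
\end{equation}
Take the schedule of Lemma~\ref{lem:schedule} with $B=Rn^{-\sigma}$ and $\theta=1$. As $r$ is constant,
\eqref{eq:schedule} gives $b_1=\Theta(B^{1-\delta_r})$ and $b_2=\Theta(B^{1-(1+q)\delta_r})$. Hence
$n/b_2=O(kn^\sigma\Delta^{1+q})$.

\emph{Round $1$.} Let $K=k\Delta n^{-\sigma}$, and draw a sample of side $1$ and rate $K/n$. By Lemma~\ref{lem:route} with
$X=1$, the expected movement is $O(kn+KR)=O(n^{1-\sigma}\Delta)$. In expectation at most $K+1$ segments remain, and
$\E|G_v|\le2n/K$ for every $v$ by Lemma~\ref{lem:sample}.

\emph{Round $2$.} Draw a sample of side $1$ and rate $1/b_2$. For each segment $G$, place the heads $2,\dots,k$ on its
pivots, up to $k-1$ at a time, and let head $1$ tour $G$ once for each placement. Placing a head costs $O(m)$. A tour costs
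$O(m|G|^{1-1/d})$, which is the classical bound~\cite{Few55}: follow the $h$-sweep for a side
$h=\Theta((n/|G|)^{1/d})$, with a detour of length $O(h)$ for each key of $G$. So the expected movement is
\[
  O\Bigl(\frac{mn}{b_2}+m\,\E\sum_G\Bigl(1+\frac{|G|}{kb_2}\Bigr)|G|^{1-1/d}\Bigr)
  =O\Bigl(\frac{mn}{b_2}+nK^{1/d}+\frac{n^2}{kb_2K^{1-1/d}}\Bigr).
\]
Here concavity gives both $\E\sum_G|G|^{1-1/d}\le(K+1)^{1/d}n^{1-1/d}$ and
$\E\sum_G|G|^{2-1/d}=\E\sum_v|G_v|^{1-1/d}\le n(2n/K)^{1-1/d}$. Divide the three terms by $n\Delta$.
By~\eqref{eq:Delta} and $d\ge3$, the quotients are
\begin{align*}
  \frac m{b_2\Delta}&=O\bigl(mk\Delta n^{\sigma-1}\bigr)=O\bigl(n^{\sigma-2/9}\bigr),\\
  \frac{K^{1/d}}\Delta&\le\Bigl(\frac k{\Delta^{d-1}}\Bigr)^{1/d}=O\bigl(n^{-5/(27d)}\bigr),\\
  \frac n{kb_2K^{1-1/d}\Delta}&=O\Bigl(\frac{n^{2\sigma}\Delta^{1/D}}{k^{1-1/d}}\Bigr)=O\bigl(n^{2\sigma-1/(6d^2)}\bigr).
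\end{align*}
Each of them is $O(n^{-\sigma})$.

\emph{Later Rounds.} By Lemma~\ref{lem:sample}, the bound~\eqref{eq:invariant} holds for $t=2$. Run
$\textsc{Refine}(b_{t-1},b_t)$ for $t=3,\dots,r$. By Lemma~\ref{lem:output}, this maintains~\eqref{eq:invariant} and sorts
the input. By Lemma~\ref{lem:cost} and~\eqref{eq:schedule}, each of these rounds has expected movement
\[
  O\bigl(kn\log n+nR^{1/D}B^{\delta_r-1/D}\bigr)=O(n^{1-c}\Delta),\qquad c=\sigma(\delta_r-1/D).
\]
Since $0<c<\sigma$, the first two rounds obey the same bound.
\end{proof}

\section{Graphs of Polynomial Growth}\label{sec:graphs}

The model makes sense on any connected graph. The positions are the vertices, the heads start at a common vertex, and a
step moves one head along an edge. The complexity is then determined by the growth of balls.

\begin{theorem}\label{thm:graphs}
Fix real numbers $d\ge1$ and $\alpha\ge1$. Take a connected graph on $n\ge2$ vertices in which every ball of real radius
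$1\le\rho\le n^{1/d}$ has between $\rho^d/\alpha$ and $\alpha\rho^d$ vertices. Then Theorems~\ref{thm:main}
and~\ref{thm:lb} hold on this graph, with constants that depend only on $d$ and $\alpha$.
\end{theorem}

\begin{proof}
The proofs of the two theorems use the grid only through Observation~\ref{obs:grid}, and they do not need $d$ to be an
integer. We verify that observation with $m=n^{1/d}$. The upper bound on balls is trivial for $\rho>m$, so part~(c) follows
from
\[
  \sum_ve^{-\dist(u,v)/s}\le\sum_{j\ge1}e^{1-j}\alpha(js)^d=O(s^d).
\]

For~(a) and~(b) we build cubes from nested nets, as in~\cite{Christ90}. Let $V_1$ be the set of all vertices. For each
side $h\ge2$, let $V_h$ be a maximal subset of $V_{h/2}$ whose points are pairwise more than $h$ apart. Give each point of
$V_{h/2}$ a nearest point of $V_h$ as its parent, which lies within distance $h$. The $h$-cube with anchor $x\in V_h$
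consists of the descendants of $x$ in $V_1$. These partitions are nested, and an $h$-cube lies within distance $2h$ of its
anchor. For $h\ge2$, the balls of radius $h/2$ around the points of $V_h$ are disjoint, so $|V_h|\le2^d\alpha n/h^d$.

Contracting the $h$-cubes leaves a connected graph, in which adjacent cubes have anchors at distance at most $4h+1$. A walk
around a spanning tree of this graph gives an $h$-sweep of length $O(h|V_h|)$. Taking the largest side $h$ shows that the
diameter is $O(m)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} closes the gap left in~\cite{Wang26} and gives one formula for all numbers of rounds and up to
$n^{\Omega(1/d^2)}$ heads. We leave two questions open. The first is the complexity for more heads, where
Proposition~\ref{prop:many} shows that another formula is needed. The second is whether coins are necessary. Our
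algorithm uses them, whereas Wang's fully adaptive merge sort, with its $O(\log^3n)$ rounds, does not. When comparisons are
counted, deterministic sorting in a fixed number $r\ge2$ of rounds is asymptotically more expensive than randomized
sorting~\cite{AAV86}. We do not know whether movement shows the same separation.

\end{document}
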